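\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Conf}{\boldsymbol{\Theta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Col}{\mathscr{C}}
\renewcommand{\Cap}{\mathrm{Cap}}
\newcommand{\Sine}{\mathsf{Sine}}

\title{\large\bf SHORT PROOFS OF COLLISION AND NON-COLLISION FOR DIFFUSIONS ON CONFIGURATION SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis and Suzuki gave criteria for collision and non-collision of reversible particle systems on the line, and showed that the $\Sine_\beta$ diffusion avoids collisions exactly when $\beta\ge1$. We give short proofs of all three theorems. A sum of squares as test function removes the third correlation function from both the hypotheses and the proof of the non-collision criterion. The collision criterion follows from an estimate along paths and Fatou's lemma. For $\Sine_\beta$, closability and collision both come from one elementary inequality, which controls the effect of moving two neighbouring particles towards each other. The Dobrushin--Lanford--Ruelle equations, number rigidity and the formulae for the $\Sine_\beta$ correlation functions are not needed.
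\end{abstract}

\tableofcontents

\section{Introduction}

Brownian particles on a line meet unless they repel each other strongly enough. For finitely many particles with logarithmic repulsion at inverse temperature $\beta$, the threshold is $\beta=1$; see \cite{CL}. An infinite system is conveniently described as a diffusion on the space $\Conf$ of locally finite counting measures $\theta=\sum_i\delta_{x_i}$ on $\R$, reversible with respect to a probability measure $\mu$. Particles can meet precisely when the set
\[
\Col=\{\theta\in\Conf:\ \theta(\{x\})\ge2\text{ for some }x\in\R\}
\]
has positive capacity for the corresponding Dirichlet form.

Assiotis and Suzuki \cite{AS} proved a general criterion for $\Cap(\Col)=0$ and another for $\Cap(\Col)>0$. They deduced that the threshold for $\mu=\Sine_\beta$ is again $\beta=1$. This note reproves these results, with three simplifications.

For non-collision, the proof in \cite{AS} uses a sum of cutoffs over pairs of particles. Squaring its gradient produces a sum over triples, which needs its own hypothesis and its own estimate. We sum the \emph{squares} of the cutoffs. The Cauchy--Schwarz inequality then leaves only pairs.

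For collision, the proof in \cite{AS} restricts an element of the closed domain to particle sectors and then to two-dimensional slices. This requires the domain theory of superposed forms, weighted Sobolev spaces and a reduction to compact sets. We estimate smooth functions along paths that start in $\Col$, and reach the closed domain by one application of Fatou's lemma.

For $\Sine_\beta$, the proof in \cite{AS} rests on the Dobrushin--Lanford--Ruelle (DLR) equations \cite{DLR}, number rigidity \cite{CN,DLR}, and the estimates of \cite{AN} for correlation functions of all orders. We replace these by two inequalities, each proved in a few lines for the circular $\beta$-ensemble and preserved by weak limits. One bounds the pair correlation. The other says that shrinking the gap between two neighbours by a factor $t$ maps $\mu$ to a measure at most $t^{-1-\beta}\mu$. The second inequality gives collision for $\beta<1$ and closability for every $\beta>0$.

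Apart from standard Dirichlet form theory, we quote only Morris' integral and the description of $\Sine_\beta$ as the limit of the circular ensembles. That description is also the starting point of \cite{AN,DLR}.

\paragraph{Literature comparison}
The three theorems below are those of \cite{AS}, with some hypotheses removed. From that paper we keep the use of a bounded function of a pair statistic, and the one-dimensional Cauchy--Schwarz estimate with weight $t^\beta$. The logarithmic cutoff already appears in H.~Osada's treatment of determinantal measures \cite{Osa04}. In dimension at least two, R\"ockner and Schmuland \cite{RS} avoided cross terms by taking a maximum of test functions. Our sum of squares is a smooth variant, and its estimate is the usual convexity inequality for gradients. Bounding a capacity from below by a family of paths is the classical method of extremal length \cite{Fug}.

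We claim no novelty for the pair correlation bound, and prove it to keep the argument self-contained. Much finer information is in \cite{AN}. The comparison of a close pair with a particle of double charge is used in \cite{FW}, and H\"older's inequality is combined with rotation invariance in \cite{Fang}, for example. Our arguments for quasi-regularity, and for closability under lower semicontinuous densities, are versions of standard ones \cite{MR00,Osa96}. Proving closability one direction at a time is also classical \cite{AR}.

Suzuki \cite{Suz} constructed a $\Sine_\beta$ Dirichlet form for all $\beta>0$ from the DLR equations. His curvature bound uses the convexity of the logarithmic interaction, as does our Lemma~\ref{l:squeeze}. S.~Osada \cite{SOsa} recently obtained closability from the logarithmic derivative. Both \cite{SOsa} and \cite{AS2} rely on \cite{AS} for the collision threshold.

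\subsection{Setting}

\paragraph{Configuration space terminology}
We use the form and the capacity of \cite{AS}. The space $\Conf$ carries the vague topology, which is Polish. Write $I_r=(-r,r)$, and $\Conf(B)$ for the configurations in $B\subset\R$. Sums over particles count multiplicity. We often use the following fact: if $\theta_n\to\theta$ and $J$ is a bounded interval with $\theta(\partial J)=0$, then eventually $\theta_n(J)=\theta(J)$, and the ordered particles of $\theta_n$ in $J$ converge to those of $\theta$.

\paragraph{Test functions}
A function $u$ on $\Conf$ is \emph{local} if it depends only on $\theta|_{I_r}$ for some $r$. It is \emph{smooth} if $x\mapsto u(\eta+\sum_{i=1}^k\delta_{x_i})$ is $C^\infty$ on $I_s^k$ for all $s$, $k$ and $\eta\in\Conf(I_s^c)$. Local smooth functions are continuous, by the fact above. For such a function and a particle $x$ of $\theta$, put
\[
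\nabla u(\theta,x)=\frac{d}{dy}u(\theta-\delta_x+\delta_y)\Big|_{y=x},
\qquad
\DD[u](\theta)=\frac12\sum_i\nabla u(\theta,x_i)^2 .
\]

\paragraph{Dirichlet form}
Given a Borel probability measure $\mu$ on $\Conf$, let
\[
\cE(u)=\int\DD[u]\,d\mu,\qquad \cE_1(u)=\cE(u)+\int u^2\,d\mu .
\]
Let $\cD_\infty$ consist of the bounded local smooth functions with $\cE(u)<\infty$. With $\hat\mu(d\theta,dx)=\mu(d\theta)\theta(dx)$ we have $\cE(u)=\frac12\|\nabla u\|^2_{L^2(\hat\mu)}$. Thus $(\cE,\cD_\infty)$ is closable if and only if $V=0$ whenever
\begin{equation}\label{e:clos}
u_n\in\cD_\infty,\qquad u_n\to0\ \text{in }L^2(\mu),\qquad \nabla u_n\to V\ \text{in }L^2(\hat\mu).
\end{equation}
In that case the closure $(\cE,\cD)$ is a local Dirichlet form \cite{MR00,Osa96}. We call it \emph{irreducible} if every $u\in\cD$ with $\cE(u)=0$ is a.e.\ constant. When the closure is quasi-regular, $(\mathbf X_t,\mathbf P_\gamma)$ denotes the associated diffusion, $\mathbf P_\mu=\int\mathbf P_\gamma\,\mu(d\gamma)$, and $\tau_B=\inf\{t>0:\mathbf X_t\in B\}$. Lemma~\ref{l:qr} shows that quasi-regularity is automatic.

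\paragraph{Capacity}
For open $O$ and arbitrary $B$, set
\[
\Cap(O)=\inf\{\cE_1(u):u\in\cD,\ u\ge1\ \mu\text{-a.e.\ on }O\},
\quad
\Cap(B)=\inf_{O\supset B\text{ open}}\Cap(O).
\]
This is countably subadditive, and ``q.e.'' means outside a set of capacity zero. We use two standard facts, valid for a quasi-regular closure and a Borel set $B$, such as the $F_\sigma$ set $\Col$.
\begin{itemize}
\item[(P1)] The following are equivalent: $\Cap(B)=0$; $\mathbf P_\mu[\tau_B<\infty]=0$; $\mathbf P_\gamma[\tau_B<\infty]=0$ for q.e.\ $\gamma$. See \cite[Theorem~3.1.3]{CF}.
\item[(P2)] If the form is irreducible and $\Cap(B)>0$, then $\mathbf P_\gamma[\tau_B<\infty]=1$ for q.e.\ $\gamma$. See \cite[Theorems~2.1.8 and~3.5.6(ii)]{CF}.
\end{itemize}
The results quoted in (P2) apply because $1\in\cD$ and $\cE(1)=0$, so that the form is recurrent and indicators of invariant sets have zero energy.

\subsection{Main results}

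\paragraph{Non-collision criterion}
For Borel $f\ge0$ on $\R^2$, write $\theta^{[2]}(f)=\sum_{i\ne j}f(x_i,x_j)$. The second correlation function $\rho_2$, when it exists, is defined by $\int\theta^{[2]}(f)\,d\mu=\iint f\rho_2\,dx\,dy$.

\begin{assumption}\label{a:non}
The form $(\cE,\cD_\infty)$ is closable, and $\rho_2$ exists and is locally integrable. Each bounded interval $J$ has a constant $C_J$ such that
\[
\rho_2(x,y)\le C_J|x-y|\qquad(x,y\in J,\ |x-y|\le1).
\]
\end{assumption}

\begin{thm}[Non-collision]\label{t:non}
Assumption~\ref{a:non} implies $\Cap(\Col)=0$. Consequently $\mathbf P_\gamma[\tau_\Col<\infty]=0$ for q.e.\ $\gamma$.
\end{thm}

This is \cite[Theorem~1.2]{AS} without any hypothesis on the third correlation function.

\paragraph{Collision criterion}
Let $\mu_{I_r^c}$ be the law of $\theta|_{I_r^c}$. Conditional densities in $I_r$ are functions $p^\eta_{r,k}(x)\ge0$, jointly measurable in $(\eta,x)$ and symmetric in $x\in I_r^k$, such that for all Borel $f\ge0$
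\begin{equation}\label{e:dens}
\int f\,d\mu=\sum_{k\ge0}\frac1{k!}\int\!\int_{I_r^k}f\Big(\eta+\sum_{i=1}^k\delta_{x_i}\Big)p^\eta_{r,k}(x)\,dx\,\mu_{I_r^c}(d\eta).
\end{equation}
Here $I_r^0$ is a single point of measure one.

\begin{assumption}\label{a:col}\leavevmode
\begin{enumerate}
\item[(1)] Conditional densities exist for every $r>0$, and each $p^\eta_{r,k}$ is lower semicontinuous for $\mu_{I_r^c}$-a.e.\ $\eta$.
\item[(2)] There are $r>0$, $k\ge0$, $0\le\beta<1$, $c_*>0$, a nonempty open interval $J\subset I_r$, a compact set $K\subset I_r^k$ of positive Lebesgue measure, and a measurable set $G$ with $\mu_{I_r^c}(G)>0$, such that for a.e.\ $\eta\in G$
\[
p^\eta_{r,k+2}(x,y,z)\ge c_*|x-y|^\beta\qquad\text{for a.e.\ }(x,y,z)\in J^2\times K .
\]
\end{enumerate}
\end{assumption}

\begin{thm}[Collision]\label{t:col}
Assumption~\ref{a:col} implies that $(\cE,\cD_\infty)$ is closable and $\Cap(\Col)>0$. Consequently $\mathbf P_\mu[\tau_\Col<\infty]>0$. If the closure is irreducible, then $\mathbf P_\gamma[\tau_\Col<\infty]=1$ for q.e.\ $\gamma$.
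\end{thm}

This is \cite[Theorem~1.4]{AS}, where the densities are also assumed to be bounded.

\subsection{Examples}

Fix $\beta>0$ and let $d_n(x,y)=2|\sin(\pi(x-y)/n)|$. The circular $\beta$-ensemble $\mu_n$ is the law of $\sum_{i=1}^n\delta_{x_i}$ when $x\in I_{n/2}^n$ has density
\[
p_n(x)\propto\prod_{i<j}d_n(x_i,x_j)^\beta .
\]
By \cite{KS}, $\mu_n$ converges weakly to a translation-invariant point process of intensity one. This limit is $\Sine_\beta$; by \cite{Nak} it agrees, up to the choice of scale, with the process of \cite{VV}. The next result is \cite[Theorem~1.5]{AS}.

\begin{thm}[Dichotomy for $\Sine_\beta$]\label{t:sine}
Let $\beta>0$ and $\mu=\Sine_\beta$. Then $(\cE,\cD_\infty)$ is closable, its closure is quasi-regular, and
\[
\Cap(\Col)=0\quad\Longleftrightarrow\quad\beta\ge1 .
\]
Hence $\mathbf P_\gamma[\tau_\Col<\infty]=0$ for q.e.\ $\gamma$ exactly when $\beta\ge1$, while $\mathbf P_\mu[\tau_\Col<\infty]>0$ when $\beta<1$.
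\end{thm}

\begin{remark}
The $\Sine_\beta$ form is now known to be irreducible, so for $\beta<1$ collision is almost sure from q.e.\ starting point \cite{AS2}. We do not use this.
\end{remark}

Theorem~\ref{t:non} also covers determinantal measures with a closable form and a locally Lipschitz kernel $\mathsf K$, as in \cite{AS,Osa04}. Indeed, $\rho_2(x,y)=\mathsf K(x,x)\mathsf K(y,y)-\mathsf K(x,y)\mathsf K(y,x)$ is then locally Lipschitz and zero on the diagonal.

\section{Proof of Theorem~\ref{t:non}}

Assumption~\ref{a:non} is in force in this section.

\begin{lemma}\label{l:squares}
Let $g\in C_c^\infty(\R^2)$ be symmetric and let $S(\theta)=\theta^{[2]}(g^2)$. Then
\[
\Cap(\{S>1\})\le\iint\big(g^2+8(\partial_1g)^2\big)\rho_2\,dx\,dy .
\]
\end{lemma}

\begin{proof}
The function $S$ is local and smooth. By symmetry and Cauchy--Schwarz,
\[
\nabla S(\theta,x_i)^2=\Big(4\sum_{j\ne i}g(x_i,x_j)\,\partial_1g(x_i,x_j)\Big)^2\le16\,S(\theta)\sum_{j\ne i}\partial_1g(x_i,x_j)^2 .
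\]
Hence $\DD[S]\le8S\,\theta^{[2]}((\partial_1g)^2)$. The bounded function $u=2S/(1+S)$ exceeds $1$ on the open set $\{S>1\}$. Since $4S\le(1+S)^2$,
\[
u^2\le S,\qquad \DD[u]=\frac{4\,\DD[S]}{(1+S)^4}\le8\,\theta^{[2]}\big((\partial_1g)^2\big).
\]
Integrating against $\mu$ shows that $u\in\cD_\infty$ and gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:non}]
Fix $r\in\N$, and let $\Col_r$ be the set of configurations with a multiple point in $I_r$. Take $\lambda\in C_c^\infty(\R)$ equal to $1$ on $I_r$, and $\chi\in C^\infty(\R)$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For $n\ge1$ we apply Lemma~\ref{l:squares} to
\[
g(x,y)=\lambda(x)\lambda(y)\,\chi\big(n^{-1}\log|x-y|\big),
\]
where the last factor is $1$ on the diagonal. Then $S\ge2$ on $\Col_r$. Writing $t=|x-y|$, we have $g=0$ for $t\ge e^{-n}$, and
\[
g^2+8(\partial_1g)^2\le C\big(1+(nt)^{-2}\mathbf 1_{\{t>e^{-2n}\}}\big)
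\]
with $C$ independent of $n$. The bound on $\rho_2$ therefore gives
\[
\Cap(\Col_r)\le C'\Big(\int_0^{e^{-n}}t\,dt+\frac1{n^2}\int_{e^{-2n}}^{e^{-n}}\frac{dt}t\Big)\le C'\Big(e^{-2n}+\frac1n\Big)\longrightarrow0 .
\]
By subadditivity $\Cap(\Col)=0$. The hitting statement follows from (P1).
\end{proof}

\section{Proof of Theorem~\ref{t:col}}

We consider paths along which a double point splits while the other particles stay fixed.

\begin{lemma}\label{l:paths}
Suppose that $(\cE,\cD_\infty)$ is closable. Let $(\Omega,\nu)$ be a measure space with $0<\nu(\Omega)<\infty$. Let $\xi:\Omega\to\Conf$, $m:\Omega\to\R$ and $\ell:\Omega\to[0,L]$ be measurable, where $L<\infty$, and put
\[
\theta_t=\xi+\delta_{m-t\ell}+\delta_{m+t\ell}\qquad(0\le t\le1).
\]
If there are $\beta<1$ and $C<\infty$ such that
\begin{equation}\label{e:occ}
\int_\Omega\int_0^1f(\theta_t)\,t^\beta\,dt\,d\nu\le C\int f\,d\mu\qquad\text{for all Borel }f\ge0,
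\end{equation}
then $\Cap(\Col)>0$.
\end{lemma}

\begin{proof}
For $u\in\cD_\infty$ we have $|\frac{d}{dt}u(\theta_t)|\le2L\,\DD[u](\theta_t)^{1/2}$. By Cauchy--Schwarz and $\int_0^1t^{-\beta}dt=1/(1-\beta)$,
\begin{align*}
\sup_{0\le t\le1}u(\theta_t)^2
&\le\Big(\int_0^1\big(|u|+2L\,\DD[u]^{1/2}\big)(\theta_t)\,dt\Big)^2\\
&\le\frac{1+4L^2}{1-\beta}\int_0^1\big(u^2+\DD[u]\big)(\theta_t)\,t^\beta\,dt .
\end{align*}
With $C'=C(1+4L^2)/(1-\beta)$, condition \eqref{e:occ} gives
\begin{equation}\label{e:max}
\int_\Omega\sup_{0\le t\le1}u(\theta_t)^2\,d\nu\le C'\cE_1(u)\qquad(u\in\cD_\infty).
\end{equation}

Now let $O\supset\Col$ be open, and let $u\in\cD$ satisfy $u\ge1$ a.e.\ on $O$. Choose $u_n\in\cD_\infty$ converging to $u$ both in $\cE_1$ and $\mu$-a.e. The Borel set $N=O\cap\{\liminf_nu_n<1\}$ is $\mu$-null, so by \eqref{e:occ} almost every path spends zero time in $N$. Every path is continuous and starts in $\Col$, so it spends positive time in $O$. Thus almost every path visits $O\setminus N$, and
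\[
\liminf_{n\to\infty}\ \sup_{0\le t\le1}u_n(\theta_t)^2\ge1\qquad\nu\text{-a.e.}
\]
Fatou's lemma and \eqref{e:max} give $\nu(\Omega)\le C'\cE_1(u)$. Hence $\Cap(\Col)\ge\nu(\Omega)/C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:col}]
We first check closability. Assume \eqref{e:clos}, and pass to a subsequence along which $\|u_n\|^2_{L^2(\mu)}+\|\nabla u_n-V\|^2_{L^2(\hat\mu)}$ is summable. Fix $r,k\in\N$. For $\theta=\eta+\sum_{i=1}^k\delta_{x_i}$, regard $u_n(\theta)$ and $V_i=V(\theta,x_i)$ as functions of $x\in I_r^k$. By \eqref{e:dens}, for a.e.\ $\eta$,
\[
u_n\to0,\qquad\partial_iu_n\to V_i\qquad\text{in }L^2(p^\eta_{r,k}\,dx).
\]
By lower semicontinuity, the set $U=\{p^\eta_{r,k}>0\}$ is open and $p^\eta_{r,k}$ is locally bounded away from zero on it. Both limits therefore hold in the sense of distributions on $U$, so $V_i=0$ a.e.\ on $U$. Since $r$ and $k$ were arbitrary, $V=0$.

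Next take the data of Assumption~\ref{a:col}(2). Let $J'$ be the middle third of $J$ and $L=|J|/3$. On $\Omega=G\times K\times J'$, with coordinates $(\eta,z,m)$, put
\[
\nu=\mu_{I_r^c}(d\eta)\,dz\,dm,\qquad\xi=\eta+\sum_{j=1}^k\delta_{z_j},\qquad\ell=L .
\]
The substitution $(x,y)=(m-tL,m+tL)$ maps $J'\times(0,1)$ injectively into $J^2$, with Jacobian $2L$ and $|x-y|=2Lt$. So \eqref{e:dens} gives
\[
\int f\,d\mu\ge\frac{c_*(2L)^{1+\beta}}{(k+2)!}\int_\Omega\int_0^1f(\theta_t)\,t^\beta\,dt\,d\nu\qquad(f\ge0).
\]
By Lemma~\ref{l:paths}, $\Cap(\Col)>0$. The hitting statements follow from (P1) and (P2).
\end{proof}

\section{Examples}

\subsection{Auxiliary lemmas}

The first two lemmas are the inequalities for $\Sine_\beta$ announced in the introduction.

\begin{lemma}\label{l:pair}
For every $\beta>0$, the process $\mu=\Sine_\beta$ has a second correlation function with $\rho_2(x,y)\le C_\beta|x-y|^\beta$.
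\end{lemma}

\begin{proof}
Morris' integral \cite[Chapter~4]{For} states that, for $s\ge0$,
\begin{align*}
Z_N(s)&:=\int_{[0,1]^N}\prod_j|1-e^{2\pi iy_j}|^{2s}\prod_{j<k}|e^{2\pi iy_j}-e^{2\pi iy_k}|^\beta\,dy\\
&\phantom{:}=\prod_{j=0}^{N-1}\frac{\Gamma(1+2s+j\beta/2)\,\Gamma(1+(j+1)\beta/2)}{\Gamma(1+s+j\beta/2)^2\,\Gamma(1+\beta/2)} .
\end{align*}
The second correlation function of $\mu_n$ on $I_{n/2}^2$ is
\[
\frac{n-1}{n}\,\frac{d_n(x,y)^\beta}{Z_n(0)}\int_{I_{n/2}^{n-2}}\prod_jd_n(x,z_j)^\beta d_n(y,z_j)^\beta\prod_{j<k}d_n(z_j,z_k)^\beta\,\frac{dz}{n^{n-2}} .
\]
By Cauchy--Schwarz and rotation invariance, the integral is at most $Z_{n-2}(\beta)$. With $\Gamma_j=\Gamma(1+j\beta/2)$, the products telescope:
\[
\frac{Z_{n-2}(\beta)}{Z_n(0)}
=\frac{\Gamma_1^n}{\Gamma_n}\prod_{j=0}^{n-3}\frac{\Gamma_{j+4}\Gamma_{j+1}}{\Gamma_{j+2}^2\Gamma_1}
=\frac{\Gamma_1^3}{\Gamma_2\Gamma_3}\,\frac{\Gamma_{n+1}}{\Gamma_{n-1}}=O(n^\beta).
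\]
Since $d_n(x,y)\le2\pi|x-y|/n$, the required bound holds for $\mu_n$, uniformly in $n$. For $0\le f\in C_c(\R^2)$ the map $\theta\mapsto\theta^{[2]}(f)$ is continuous and nonnegative, so
\[
\int\theta^{[2]}(f)\,d\mu\le\liminf_n\int\theta^{[2]}(f)\,d\mu_n\le C_\beta\iint f(x,y)|x-y|^\beta\,dx\,dy .
\]
The Radon--Nikodym theorem completes the proof.
\end{proof}

For a bounded open interval $J$, consider the open set
\[
A_J=\{\theta\in\Conf:\ \theta(J)=\theta(\overline J)=2\}.
\]
Write $\theta\in A_J$ as $\xi+\delta_{m-\ell}+\delta_{m+\ell}$, where $\xi=\theta|_{J^c}$ and $0\le\ell<|J|/2$. We regard $\xi$, $m$ and $\ell$ as functions of $\theta$, and define
\[
T_t\theta=\xi+\delta_{m-t\ell}+\delta_{m+t\ell}\qquad(0\le t\le1).
\]
The map $(t,\theta)\mapsto T_t\theta$ is continuous from $[0,1]\times A_J$ to $A_J$.

\begin{lemma}\label{l:squeeze}
Let $\beta>0$ and $\mu=\Sine_\beta$. For $0<t\le1$ and Borel $f\ge0$,
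\[
\int_{A_J}f\circ T_t\,d\mu\le t^{-1-\beta}\int_{A_J}f\,d\mu .
\]
\end{lemma}

\begin{proof}
Take $n$ with $\overline J\subset I_{n/2}$. Consider the region of $I_{n/2}^n$ where two prescribed coordinates lie in $J$ and the others lie outside $\overline J$. On it, $T_t$ acts as a linear self-map with determinant $t$. Concavity of the sine on $[0,\pi]$ gives
\[
d_n(m-t\ell,m+t\ell)\ge t\,d_n(m-\ell,m+\ell).
\]
For any other particle $z$, the function $\log d_n(\cdot,z)$ is concave on $J$, so
\[
d_n(m-t\ell,z)\,d_n(m+t\ell,z)\ge d_n(m-\ell,z)\,d_n(m+\ell,z).
\]
Hence $p_n\circ T_t\ge t^\beta p_n$. Changing variables and summing over these disjoint regions, we get
\[
t^{1+\beta}\int_{A_J}f\circ T_t\,d\mu_n\le\int f\,d\mu_n .
\]
If $f\ge0$ is bounded and continuous, then $f\circ T_t$, extended by zero outside the open set $A_J$, is lower semicontinuous. The inequality therefore passes to the weak limit $\mu$. It compares two finite Borel measures, so it extends to all Borel $f\ge0$. Finally, replace $f$ by $f\mathbf 1_{A_J}$.
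\end{proof}

The last lemma holds for every probability measure $\mu$ on $\Conf$ and uses none of the preceding results.

\begin{lemma}\label{l:qr}
If $(\cE,\cD_\infty)$ is closable, then its closure is quasi-regular.
\end{lemma}

\begin{proof}
The core $\cD_\infty$ consists of continuous functions. By \cite[Definition~IV.3.1 and Theorem~III.2.11]{MR92}, it suffices to find countably many members of $\cD_\infty$ that separate points, and compact sets whose complements have arbitrarily small capacity. (The first property also shows that the algebra $\cD_\infty$ is dense in $L^2(\mu)$, by the monotone class theorem.)

For $\varphi\in C_c^\infty(\R)$ and $a>0$, put $S_\varphi(\theta)=\sum_i\varphi(x_i)^2$ and $u_{\varphi,a}=2S_\varphi/(a+S_\varphi)$. Then
\[
\DD[S_\varphi]\le2\|\varphi'\|_\infty^2S_\varphi,\qquad \DD[u_{\varphi,a}]\le8\|\varphi'\|_\infty^2/a .
\]
So $u_{\varphi,a}\in\cD_\infty$. Countably many of the $S_\varphi$ determine $\theta$, and the corresponding $u_{\varphi,1}$ separate points. By bounded convergence,
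\[
\Cap(\{S_\varphi>a\})\le\cE_1(u_{\varphi,a})\longrightarrow0\qquad(a\to\infty).
\]
Given $\varepsilon>0$, choose for each $r\in\N$ a function $\varphi_r$ equal to $1$ on $I_r$, and $a_r$ with $\Cap(\{S_{\varphi_r}>a_r\})\le2^{-r}\varepsilon$. The set $\bigcap_r\{S_{\varphi_r}\le a_r\}$ is closed and $\theta(I_r)\le a_r$ on it, so it is compact. Its complement has capacity at most $\varepsilon$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sine}}

By Lemma~\ref{l:pair}, $\mu$-a.e.\ configuration has no multiple points. Almost every configuration is also empty or infinite. Otherwise the leftmost particle, conditionally on the configuration being finite and nonempty, would have a translation-invariant law on $\R$.

\paragraph{Closability and quasi-regularity}
Assume \eqref{e:clos}. We show that $V$ takes equal values at neighbouring particles. Fix $J$ and define, on $A_J$,
\[
W(\theta)=\ell\,\big(V(\theta,m+\ell)-V(\theta,m-\ell)\big).
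\]
Define $W_n$ in the same way with $\nabla u_n$ in place of $V$. Then $W_n\to W$ in $L^2(A_J,\mu)$. The chain rule gives $t\frac{d}{dt}u_n(T_t\theta)=W_n(T_t\theta)$, so on $A_J$
\[
u_n-u_n\circ T_s=\int_s^1W_n\circ T_t\,\frac{dt}t\qquad(\tfrac12\le s<1).
\]
By Lemma~\ref{l:squeeze}, the operators $f\mapsto f\circ T_t$, $\frac12\le t\le1$, are uniformly bounded on $L^2(A_J,\mu)$. They are strongly continuous in $t$, because this holds on the dense set of bounded continuous $f$. Letting $n\to\infty$ gives $\int_s^1W\circ T_t\,dt/t=0$. Dividing by $1-s$ and letting $s\uparrow1$ gives $W=0$.

Two neighbours in a configuration without multiple points are the two particles in $J$, with $\theta\in A_J$, for some interval $J$ with rational endpoints. Hence, for a.e.\ $\theta$, the value $V(\theta,x_i)$ does not depend on $i$. But $\sum_iV(\theta,x_i)^2<\infty$ and $\theta$ is empty or infinite. Therefore $V=0$, and the form is closable. Its closure is quasi-regular by Lemma~\ref{l:qr}.

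\paragraph{The case $\beta\ge1$}
Lemma~\ref{l:pair} gives the bound in Assumption~\ref{a:non}. By Theorem~\ref{t:non}, $\Cap(\Col)=0$.

\paragraph{The case $0<\beta<1$}
Since $\mu$ has intensity one, with positive probability the configuration is nonempty, and so contains two neighbours. Thus there are $J$ and $\delta>0$ for which $\Omega=\{\theta\in A_J:\ell(\theta)>\delta\}$ has positive measure. For $\theta\in\Omega$ and $0<t\le1$ we have $t\delta<\ell(T_t\theta)<t|J|$. Given Borel $f\ge0$, apply Lemma~\ref{l:squeeze} to $f\mathbf 1_{\{t\delta<\ell<t|J|\}}$ and integrate in $t$:
\[
\int_0^1\!\int_\Omega f(T_t\theta)\,t^\beta\,d\mu\,dt
\le\int_{A_J}f\int_0^1\mathbf 1_{\{\ell/|J|<t<\ell/\delta\}}\frac{dt}t\,d\mu
\le\log\frac{|J|}\delta\int f\,d\mu .
\]
This is \eqref{e:occ} with $\nu=\mu|_\Omega$ and $\theta_t=T_t\theta$. By Lemma~\ref{l:paths}, $\Cap(\Col)>0$.

In both cases the statements about $\tau_\Col$ follow from (P1).\qed

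\end{document}
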